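\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Root-weighted deformations]{Root-Weighted Deformations of the Cohomology of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pechenik and Searles deformed the cup product on a generalized flag variety by assigning certain weights to the roots. This paper determines all Levi-invariant weights for which their two-parameter construction is well-defined. Outside of type $G_2$, which we settle separately, they are the weights that increase along the Bruhat order on reflections. The proof passes through characteristic $2$, and strengthens Purbhoo's vanishing criterion for Schubert structure constants.
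\end{abstract}

\maketitle

\section{Introduction}
The deformed cup product of P.~Belkale and S.~Kumar \cite{BK} arose in 2006 from the study of eigencones. It is obtained by rescaling the Schubert classes of a flag variety by monomials, and the difficulty is to show that no negative exponents appear in the multiplication table. In 2014, O.~Pechenik and D.~Searles \cite{PS} placed this product in a two-parameter family, in which each root is weighted by a power of one of its simple root coefficients.

This paper finds all the weights that can take the place of those coefficients. The answer is governed by the Bruhat order on reflections, which has fewer relations than the root poset when the Dynkin diagram has a double edge.

Let $G$ be a complex simple, simply connected group, with opposite Borel subgroups $B,B_-$, maximal torus $T=B\cap B_-$, Weyl group $W$ and roots $\Phi=\Phi^+\sqcup\Phi^-$. (For a reductive group, the question below splits over the simple factors.) Let $P\supseteq B$ be a parabolic subgroup, $W_P$ its Weyl group, and $W^P$ the set of shortest representatives of $W/W_P$. We write $\Phi^P$ for the set of positive roots outside the Levi subgroup of $P$. It is stable under $W_P$, and it contains $\Inv(w)=\Phi^+\cap w^{-1}\Phi^-$ for every $w\in W^P$. The class of $X_w=\overline{B_-wP/P}$ in $H^\star(G/P)$ is denoted $\sigma_w$, and $c_{u,v}^w$ is the coefficient of $\sigma_w$ in $\sigma_u\sigma_v$. This number is the same whether computed on $G/P$ or on $G/B$.

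A \emph{weighting} is a $W_P$-invariant function $n\colon\Phi^P\to\R_{\geq0}$. Given a weighting, a variable $t$ and a real number $s>0$, put
\[
F_w=\prod_{\beta\in\Inv(w)}t^{\,n(\beta)^s}
\qquad\text{and}\qquad
\sigma_u\star_{t,s}\sigma_v=\sum_w\frac{F_w}{F_uF_v}\,c_{u,v}^w\,\sigma_w .
\]
Being a rescaling of the cup product, $\star_{t,s}$ is commutative and associative. We call it \emph{well-defined} if the exponent of $t$ in $F_w/F_uF_v$ is nonnegative whenever $c_{u,v}^w\neq0$, so that we may set $t=0$. With several variables, each carrying its own weighting, the condition is checked one variable at a time. Thus \cite[Theorem~1]{PS} says that $\star_{t,s}$ is well-defined for all $s$ when $n(\beta)$ is the coefficient in $\beta$ of a fixed simple root of $\Phi^P$. The Belkale-Kumar product is the case $s=1$.

Let $r_\beta$ be the reflection in $\beta$. For positive roots, write $\beta\preceq\gamma$ if $r_\beta\leq r_\gamma$ in the Bruhat order.

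\begin{theorem}\label{thm:main}
Suppose $G$ is not of type $G_2$. For any $P$ and any weighting $n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\star_{t,s}$ is well-defined for every $s>0$;
\item[(b)] $n(\beta)\leq n(\gamma)$ for all $\beta\preceq\gamma$ in $\Phi^P$.
\end{enumerate}
If $G$ is not of type $F_4$ either, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\star_{t,s}$ is well-defined for some $s>0$.
\end{enumerate}
\end{theorem}

Both restrictions on the type are needed. Proposition~\ref{prop:G2} lists the weightings satisfying (a) in type $G_2$, completing the classification. Proposition~\ref{prop:F4} shows that (c) does not imply (b) in type $F_4$.

For $\J\subseteq\Phi^+$, let $|w|_\J=|\Inv(w)\cap\J|$. A \emph{filter} of a poset is an upward closed subset.

\begin{corollary}\label{cor:matching}
In every type, if $c_{u,v}^w\neq0$, then there is a bijection $\iota\colon\Inv(u)\sqcup\Inv(v)\to\Inv(w)$ with $\beta\preceq\iota(\beta)$ for all $\beta$. Outside of type $G_2$, a set $\J\subseteq\Phi^+$ satisfies
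\begin{equation}\label{eq:filter}
|u|_\J+|v|_\J\leq|w|_\J\quad\text{for all $u,v,w\in W$ with $c_{u,v}^w\neq0$}
\end{equation}
if and only if $\J$ is a filter for $\preceq$.
\end{corollary}
\begin{proof}
The second assertion is Theorem~\ref{thm:main} for $P=B$ and the indicator function of $\J$. Filters for $\preceq$ satisfy \eqref{eq:filter} in type $G_2$ as well, by Proposition~\ref{prop:G2}. Hall's marriage theorem now gives $\iota$.
\end{proof}

K.~Purbhoo \cite[Theorem~1]{Purbhoo} proved \eqref{eq:filter} for filters of the root poset, and the proof in \cite{PS} rests on this inequality. In simply-laced types the two orders agree, so there the implication (b)$\Rightarrow$(a) already follows from his work. (In type $A$, the bijections $\iota$ are the placements in T.~Lam's recent multiplication rule \cite{Lam}.) In types $B$, $C$ and $F_4$, one may apply Purbhoo's theorem both to $\Phi$ and to $\Phi^\vee$. Example~\ref{ex:B9} shows that Corollary~\ref{cor:matching} is stronger than the two applications together. Other constructions of the Belkale-Kumar product are due to S.~Evens--W.~Graham \cite{EG} and N.~Ressayre \cite{Ressayre}, and a version for dihedral groups to A.~Berenstein--M.~Kapovich \cite{BeKa}.

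A filter for $\preceq$ need not give a $B$-stable subspace of the cotangent space, so the tangent space arguments of \cite{Purbhoo,PS} do not apply to it. We use instead that it gives a normal subgroup of $B$ in characteristic $2$.

The paper is organized as follows. Section~\ref{sec:suff} shows that condition (b) is sufficient, and Section~\ref{sec:nec} that it is necessary. Section~\ref{sec:exceptions} treats the two exceptional types and gives an example.

\section{Proof of Theorem~\ref{thm:main}: sufficiency}\label{sec:suff}
In this section and the next, $\Phi$ is not of type $G_2$. Let $(\ ,\ )$ be the invariant inner product for which long roots have squared length $2$, and let $\beta^\vee=2\beta/(\beta,\beta)$. We write $\leq$ for the usual orders on roots and on coroots.

Two positive roots $\beta,\beta'$ with $(\beta,\beta')<0$ form a base of a subsystem of type $A_2$ or $B_2$. The remaining positive roots of this subsystem are
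\begin{equation}\label{eq:ranktwo}
\{r_\beta\beta',\,r_{\beta'}\beta\}=\{\beta+\beta',\,(\beta^\vee+\beta'^\vee)^\vee\}.
\end{equation}
Since $r_\beta\beta'$ and $r_\beta r_{\beta'}\beta$ are positive, we have $r_\beta<r_\beta r_{\beta'}<r_\beta r_{\beta'}r_\beta$. By symmetry and by taking inverses, \emph{each root in \eqref{eq:ranktwo} is $\succ\beta$}. We call $(\beta,\gamma)$ a \emph{step} if $\gamma$ lies in \eqref{eq:ranktwo} for some simple root $\beta'$ with $(\beta,\beta')<0$. This notion is unchanged on replacing $\Phi$ by $\Phi^\vee$.

\begin{claim}\label{claim:order}
For $\beta,\gamma\in\Phi^+$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\beta\preceq\gamma$;
\item[(ii)] $\beta\leq\gamma$ and $\beta^\vee\leq\gamma^\vee$;
\item[(iii)] some sequence of steps leads from $\beta$ to $\gamma$.
\end{enumerate}
\end{claim}
\begin{proof}
We have just seen that (iii) implies (i).

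Assume (i). By duality it is enough to show $\beta\leq\gamma$, which we do by induction on the height of $\gamma$. If $\gamma$ is simple, then $\beta=\gamma$. Otherwise choose a simple root $\alpha$ with $(\gamma,\alpha)>0$, and let $\gamma'=r_\alpha\gamma\in\Phi^+$. Since $\alpha\leq\gamma$, we may assume $\beta\neq\alpha$. Choose $\beta'\in\{\beta,r_\alpha\beta\}$ with $(\beta',\alpha)\leq0$. Then $r_{\beta'}$ and $r_{\gamma'}$ are the shortest elements of the $\langle r_\alpha\rangle$-double cosets of $r_\beta$ and $r_\gamma$. Passing to shortest representatives preserves the Bruhat order, so $\beta'\leq\gamma'$ by induction. If $\beta=\beta'$, we are done. Otherwise $\gamma-\beta=r_\alpha(\gamma'-\beta')$, and only its coefficient of $\alpha$ is in doubt. Let $m$ be the coefficient of $\alpha$ in $\gamma'-\beta'$. If $m=0$, then $r_\alpha$ can only increase it. If $m\geq1$, the new coefficient is $m-(\gamma',\alpha^\vee)+(\beta',\alpha^\vee)\geq1+1-2=0$.

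Assume (ii). By duality we may suppose that $\gamma$ has minimal length among the roots. For such $\gamma$, we deduce (iii) from $\beta\leq\gamma$ alone, by induction on the height of $\gamma-\beta$. If $\beta\neq\gamma$, some simple root $\alpha$ occurring in $\gamma-\beta$ has $(\gamma-\beta,\alpha)>0$. If $(\beta,\alpha)<0$, there is a step from $\beta$ to $\beta+\alpha\leq\gamma$. Otherwise $(\gamma,\alpha)>0$, and there is a step to $\gamma$ from the root $r_\alpha\gamma=\gamma-\alpha\geq\beta$, which again has minimal length.
\end{proof}

In particular, $\Phi^P$ is a filter for $\preceq$. If $n$ satisfies (b), then $n^s$, extended by zero to $\Phi^+$, is therefore a nonnegative combination of indicator functions of filters. So we fix a filter $\J$ for $\preceq$, and prove \eqref{eq:filter}.

For the rest of this section, we regard $G$ as a Chevalley group over an algebraically closed field $k$ of characteristic $2$. The numbers $c_{u,v}^w$ are also the structure constants of the Chow ring of $G/B$ over $k$ \cite{Demazure}. Let $U$ and $U_-$ be the unipotent radicals of $B$ and $B_-$, and let $U_\beta=\{x_\beta(a)\}$ be the root subgroups.

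\begin{claim}\label{claim:normal}
The $U_\beta$ with $\beta\in\J$ generate a closed normal subgroup $U_\J$ of $B$, of dimension $|\J|$.
\end{claim}
\begin{proof}
Let $\beta$ be a minimal element of $\J$. By induction, the claim holds for $\J'=\J\setminus\{\beta\}$, and it suffices to show that $[U_\beta,U_{\beta'}]\subseteq U_{\J'}$ for every positive root $\beta'\neq\beta$. We apply Chevalley's commutator formula, which involves the roots $i\beta+j\beta'$ with $i,j>0$. If $(\beta,\beta')<0$, these are the roots \eqref{eq:ranktwo}, and they lie in $\J'$. If $(\beta,\beta')\geq0$, comparing lengths shows that there is no such root unless $\beta,\beta'$ are short and orthogonal and $i=j=1$. In that case $\beta-\beta'$ is also a root, so the coefficient in the formula is $\pm2=0$.
\end{proof}

A failure of \eqref{eq:filter} will produce a curve of relations among unipotent elements fixing three generic flags. We rule this out by an isotropy argument, a multiplicative analogue of G.~Laumon's bound for the global nilpotent cone \cite{Laumon}. The two-form that we use is a version of the $K_2$-class of a triple of flags, due to V.~Fock--A.~Goncharov \cite{FG}; see \cite{GK} for its relation to central extensions and to Lagrangian subvarieties. To avoid inseparability, we evaluate it on a valuation of maximal rank, in the manner of \cite{BG}.

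Let $F\supseteq k$ be an algebraically closed field with a valuation $\nu\colon F^\times\to\Gamma$, where $\Gamma$ is an ordered $\Q$-vector space. Put
\[
A=\textstyle\bigwedge^2\Gamma\qquad\text{and}\qquad\{a,b\}=\nu(a)\wedge\nu(b).
\]
This symbol is bimultiplicative. It satisfies $\{a,1-a\}=0$, because either $\nu(a)=\nu(1-a)$ or one of the two is zero. For any symbol with these two properties, H.~Matsumoto \cite[\S5]{Matsumoto} (see also \cite[\S\S6--7]{Steinberg}) constructs a central extension
\[
1\longrightarrow A\overset{\ee}{\longrightarrow}\tilde G\longrightarrow G(F)\longrightarrow1
\]
and additive lifts $\tilde x_\beta(a)$ of the $x_\beta(a)$, with the following properties. Write $\tilde r_\alpha(a)=\tilde x_\alpha(a)\tilde x_{-\alpha}(-a^{-1})\tilde x_\alpha(a)$ and $\tilde h_\alpha(a)=\tilde r_\alpha(a)\tilde r_\alpha(1)^{-1}$, so that $\tilde h_\alpha(a)$ lifts $\alpha^\vee(a)\in T(F)$.
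\begin{enumerate}
\item[(M1)] The $\tilde x_\beta(a)$ with $\beta>0$ generate a subgroup $\tilde U$ that maps isomorphically onto $U(F)$. Conjugation by any element lying over a representative of $z\in W$ carries $\tilde x_\beta(F)$ onto $\tilde x_{z\beta}(F)$.
\item[(M2)] For simple roots $\alpha,\delta$ and $a,b\in F^\times$,
\begin{align*}
\tilde h_\alpha(a)\tilde h_\alpha(b)&=\tilde h_\alpha(ab)\,\ee\bigl(\tfrac12(\alpha^\vee,\alpha^\vee)\{a,b\}\bigr),\\
[\tilde h_\alpha(a),\tilde h_\delta(b)]&=\ee\bigl((\alpha^\vee,\delta^\vee)\{a,b\}\bigr),\\
\tilde r_\alpha(1)\tilde h_\delta(a)\tilde r_\alpha(1)^{-1}&=\tilde h_\delta(a)\,\tilde h_\alpha\bigl(a^{-(\alpha,\delta^\vee)}\bigr).
\end{align*}
\end{enumerate}

By (M1), the preimage of $B(F)$ normalizes $\tilde U$. Conjugating $\tilde U$ therefore gives a well-defined splitting of the extension over the unipotent radical of each Borel subgroup. Any two of these splittings agree where both are defined. Indeed, we may take the two radicals to be $U$ and $zUz^{-1}$ with $z\in W$; their intersection is generated by root subgroups, on which both splittings are given by $\tilde x_\beta$. Hence each unipotent element $g\in G(F)$ has a \emph{canonical lift} $\tilde g$. Canonical lifts are compatible with conjugation, and with multiplication inside any one unipotent radical. We write $\tilde U_-$ for the canonical lift of $U_-(F)$.

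Fix a reduced expression $r_{\alpha_1}\cdots r_{\alpha_N}$ for the longest element $w_0\in W$, and set $\beta_j=r_{\alpha_1}\cdots r_{\alpha_{j-1}}\alpha_j$. For $a\in(F^\times)^N$, let
\[
x(a)=x_{\alpha_1}(a_1)\cdots x_{\alpha_N}(a_N)\in U(F),
\]
with canonical lift $\tilde x(a)$. The partial products, applied to $B_-$, form a minimal gallery from $B_-$ to an opposite flag. Such a gallery is determined by its type and endpoints, so $x$ is injective. Its image thus contains a dense open subset $U^\circ\subseteq U$, defined over $k$.

\begin{claim}\label{claim:coset}
The double coset $\tilde U_-\,\tilde x(a)\,\tilde U_-$ determines both
\[
\sum_j\beta_j^\vee\otimes\nu(a_j)\qquad\text{and}\qquad\sum_{i<j}(\beta_i^\vee,\beta_j^\vee)\,\nu(a_i)\wedge\nu(a_j).
\]
\end{claim}
\begin{proof}
Let $\alpha$ be simple and $b\in F^\times$. Conjugating the three factors of $\tilde r_\alpha(b)$ by $\tilde r_\alpha(b)$ and using (M1), we get
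\[
\tilde r_\alpha(b)=\tilde x_{-\alpha}(-b^{-1})\,\tilde x_\alpha(b)\,\tilde x_{-\alpha}(-b^{-1}).
\]
So $\tilde x_\alpha(b)\in\tilde U_-\tilde r_\alpha(b)\tilde U_-$. Next, if $\tilde z$ lies over $z\in W$ and $z\alpha>0$, then $\tilde z\,\tilde U_-\tilde r_\alpha(b)\subseteq\tilde U_-\tilde z\,\tilde r_\alpha(b)\tilde U_-$. To see this, move the factor from $\tilde x_{-\alpha}(F)$ to the left and the other root factors to the right. It follows that
\[
\tilde x(a)\in\tilde U_-\,\tilde r(a)\,\tilde U_-,\qquad\text{where }\tilde r(a)=\tilde r_{\alpha_1}(a_1)\cdots\tilde r_{\alpha_N}(a_N).
\]
Since multiplication $U_-\times w_0T\times U_-\to G$ is injective, the double coset determines $\tilde r(a)$.

Define a bimultiplicative, antisymmetric, $W$-invariant map $\langle\ ,\ \rangle\colon T(F)\times T(F)\to A$ by $\langle\lambda(b),\mu(c)\rangle=\frac12(\lambda,\mu)\{b,c\}$ for cocharacters $\lambda,\mu$. Make $T(F)\times A$ a group by
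\[
(\xi,p)(\eta,q)=(\xi\eta,\;p+q+\langle\xi,\eta\rangle).
\]
The first two relations of (M2) determine the multiplication in the preimage of $T(F)$. They identify that preimage with this group, so that $\tilde h_\alpha(b)=(\alpha^\vee(b),0)$ for simple $\alpha$, and $\ee(p)=(1,p)$. Since $\{b,b\}=0$, the third relation says that conjugation by $\tilde r_\alpha(1)$ is $(\xi,p)\mapsto(r_\alpha\xi,p)$. Substituting $\tilde r_{\alpha_j}(a_j)=\tilde h_{\alpha_j}(a_j)\tilde r_{\alpha_j}(1)$, we find
\begin{align*}
\tilde r(a)\,\tilde r(1,\dots,1)^{-1}&=(\beta_1^\vee(a_1),0)\cdots(\beta_N^\vee(a_N),0)\\
&=\Bigl(\prod_j\beta_j^\vee(a_j),\ \frac12\sum_{i<j}(\beta_i^\vee,\beta_j^\vee)\{a_i,a_j\}\Bigr).
\end{align*}
Apply $\nu$ to the first coordinate to finish the proof.
\end{proof}

For $p,q\in\Q^N$, put
\[
\tau(p)=\sum_jp_j\beta_j^\vee\qquad\text{and}\qquad\Omega(p,q)=\sum_{i<j}(\beta_i^\vee,\beta_j^\vee)(p_iq_j-p_jq_i).
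\]
Give $E=\{(p,p')\in\Q^N\times\Q^N:\tau(p)=\tau(p')\}$ the alternating form $\Omega(p,q)-\Omega(p',q')$.

\begin{claim}\label{claim:isotropic}
Isotropic subspaces of $E$ have dimension at most $N$.
\end{claim}
\begin{proof}
All maximal isotropic subspaces have the same dimension, so it suffices to show that the diagonal is one. Let $(p,p')\in E$ be orthogonal to the diagonal, and put $z=p-p'$. Then $\Omega(z,\cdot)=0$ and $\tau(z)=0$, so for each $j$,
\[
\sum_{i<j}(\beta_i^\vee,\beta_j^\vee)z_i-\sum_{i>j}(\beta_i^\vee,\beta_j^\vee)z_i=0
\qquad\text{and}\qquad
\sum_i(\beta_i^\vee,\beta_j^\vee)z_i=0.
\]
Adding gives $(\beta_j^\vee,\beta_j^\vee)z_j=-2\sum_{i<j}(\beta_i^\vee,\beta_j^\vee)z_i$. Hence $z=0$.
\end{proof}

We now prove \eqref{eq:filter}. Suppose $c_{u,v}^w\neq0$, and let $(w_1,w_2,w_3)=(u,v,w_0w)$. Since $\Inv(w_0w)=\Phi^+\setminus\Inv(w)$, a failure of \eqref{eq:filter} means that
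\begin{equation}\label{eq:fail}
|w_1|_\J+|w_2|_\J+|w_3|_\J>|\J|.
\end{equation}
General translates of subvarieties of $G/B$ meet properly in any characteristic \cite{Kleiman}, so general translates of the open cells of the $X_{w_i}$ have a common point. That is, for all triples of Borel subgroups $(B_1,B_2,B_3)$ in a dense open $G$-stable set, there is a Borel subgroup $B'$ such that each pair $(B',B_i)$ is conjugate to $(B,w_i^{-1}B_-w_i)$.

Let $a_1,\dots,a_N$ be indeterminates, let $K$ be an algebraic closure of $k(a_1,\dots,a_N)$, and let $h=x(a)$, a generic point of $U$. Over $K$, the triple
\[
(B_1,B_2,B_3)=(B_-,\,hB_-h^{-1},\,B)
\]
lies in our open set, because every general triple is conjugate to one of this form. Choose $B'$ accordingly, and let $U'_\J\subseteq B'$ be the conjugate of $U_\J\subseteq B$. By Claim~\ref{claim:normal}, it does not depend on the conjugating element. Let $U_i$ be the unipotent radical of $B_i$, and $H_i$ the identity component of $U'_\J\cap U_i$. As $U_\J\cap w_i^{-1}U_-w_i$ contains $U_\beta$ for each $\beta\in\J\cap\Inv(w_i)$, we have $\dim H_i\geq|w_i|_\J$.

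By \eqref{eq:fail}, the fiber over $1$ of the map
\[
H_1\times H_2\times H_3\to U'_\J,\qquad(g_1,g_2,g_3)\mapsto g_1g_2g_3^{-1}
\]
contains an irreducible curve $C$ through $(1,1,1)$. Since $B_1$ and $B_2$ are opposite, $g_3=g_1g_2$ determines $g_1$ and $g_2$. Hence $g_3$ is not constant on $C$.

Let $F$ be an algebraic closure of $K(C)$, and let $(g_1,g_2,g_3)$ now denote the generic point of $C$, viewed over $F$. Since $h\in U^\circ$, also $g_3h\in U^\circ$, and so $g_3h=x(a')$ for some $a'\in(F^\times)^N$. Some coordinate $a'_m$ lies outside $K$. Then $a_1,\dots,a_N,a'_m$ is a transcendence basis of $F$ over $k$. Take the lexicographic monomial valuation in these $N+1$ elements, and extend it to a valuation
\[
\nu\colon F^\times\to\Gamma=\Q^{N+1}.
\]
By construction, $\nu(a_1),\dots,\nu(a_N),\nu(a'_m)$ is a basis of $\Gamma$.

We work in the corresponding extension $\tilde G$. The elements $g_1,g_2,g_3$ all lie in the unipotent radical of $B'$, so $\tilde g_3=\tilde g_1\tilde g_2$. Write $g_2=hgh^{-1}$ with $g\in U_-(F)$. Since $g_3$ and $h$ lie in $U(F)$, we get
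\[
\tilde x(a')=\tilde g_3\,\tilde x(a)=\tilde g_1\tilde g_2\,\tilde x(a)=\tilde g_1\,\tilde x(a)\,\tilde g\;\in\;\tilde U_-\,\tilde x(a)\,\tilde U_-.
\]
By Claim~\ref{claim:coset}, the image of the linear map
\[
\Gamma^*\to\Q^N\times\Q^N,\qquad f\mapsto\bigl((f(\nu(a_j)))_j,\ (f(\nu(a'_j)))_j\bigr)
\]
lies in $E$ and is isotropic. But this map is injective, so its image has dimension $N+1$. This contradicts Claim~\ref{claim:isotropic}. Thus \eqref{eq:filter} holds, and (b) implies (a). \qed

\section{Proof of Theorem~\ref{thm:main}: necessity}\label{sec:nec}
We return to the complex numbers. By a \emph{defect} we mean a formal sum
\[
\sum_{\beta\in\Inv(w)}[\beta]-\sum_{\beta\in\Inv(u)}[\beta]-\sum_{\beta\in\Inv(v)}[\beta],
\]
where $u,v,w\in W$ and $c_{u,v}^w\neq0$ on $G/B$. The coefficients of a defect sum to zero.

\begin{claim}\label{claim:project}
Suppose $\star_{t,s}$ is well-defined on $H^\star(G/P)$. If $\sum d_\beta[\beta]$ is a defect supported on $\Phi^P$, then $\sum d_\beta\,n(\beta)^s\geq0$.
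\end{claim}
\begin{proof}
Write $w=w'w''$ with $w'\in W^P$ and $w''\in W_P$, and likewise for $u$ and $v$. Then $\Inv(w)\cap\Phi^P=(w'')^{-1}\Inv(w')$. The hypothesis on the support therefore gives $l(w')=l(u')+l(v')$. General translates of $X_u,X_v,X_{w_0w}$ meet in $G/B$, so their images meet in $G/P$ (compare \cite[\S3]{PS}). Hence $c_{u',v'}^{w'}\neq0$. Since $n$ is $W_P$-invariant, $\sum d_\beta\,n(\beta)^s$ is the exponent of $t$ in $F_{w'}/F_{u'}F_{v'}$.
\end{proof}

\begin{claim}\label{claim:shift}
Let $u,v,w\in W$, let $\alpha$ be a simple root, and put $R=\Inv(u)\cap\Inv(v)$. If
\[
\Inv(w)=\bigl(\Inv(u)\cup\Inv(v)\bigr)\sqcup(R+\alpha),
\]
then $c_{u,v}^w\neq0$. Hence $\sum_{\beta\in R}([\beta+\alpha]-[\beta])$ is a defect.
\end{claim}
\begin{proof}
Let $\mathfrak n$ be the Lie algebra of $U$, and let $I_z=\bigoplus_{\beta\in\Inv(z)}\mathfrak g_\beta$. By the tangent space criterion \cite[\S2.4]{Purbhoo}, it suffices to find $b\in B$ with $\mathfrak n=bI_u\oplus I_v\oplus I_{w_0w}$. Fix $0\neq\xi\in\mathfrak g_\alpha$, and consider
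\[
M(\epsilon)\colon I_u\oplus I_v\oplus I_{w_0w}\to\mathfrak n,\qquad(p,q,r)\mapsto e^{\epsilon\ad\xi}p+q+r.
\]
The kernel of $M(0)$ is $\{(p,-p,0):p\in\bigoplus_{\beta\in R}\mathfrak g_\beta\}$, and its cokernel is $\bigoplus_{\beta\in R}\mathfrak g_{\beta+\alpha}$. The derivative $M'(0)$ induces $\ad\xi$ between them, which is an isomorphism. So $M(\epsilon)$ is invertible for small $\epsilon\neq0$.
\end{proof}

We use the coordinates of \cite{Bourbaki}. In type $F_4$, the positive roots are the $e_i$, the $e_i\pm e_j$ with $i<j$, and $\frac12(e_1\pm e_2\pm e_3\pm e_4)$. We abbreviate these last roots by their three signs. The short simple roots are $e_4$ and $\delta=({-}{-}{-})$. In any type, a regular vector $y$ determines the element of $W$ whose inversions are the positive roots $\beta$ with $(\beta,y)<0$.

\begin{claim}\label{claim:realize}
Let $\alpha$ be simple and $\beta\in\Phi^+$, with $(\alpha,\beta)<0$. Then $[\beta+\alpha]-[\beta]$ is a defect, except perhaps when $\Phi=F_4$, $\alpha=e_4$ and $\beta=e_1-e_4$. In that case,
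\begin{equation}\label{eq:F4defect}
[e_1]-[e_1-e_4]+[\delta+e_4]-[\delta]
\end{equation}
is a defect.
\end{claim}
\begin{proof}
Suppose first that $(\beta,\alpha^\vee)=-1$. Let $\Psi$ be the set of roots in the span of $\alpha$ and $\beta$. Choose $y$ orthogonal to $\Psi$ and to no other root, and $y'$ with $(\alpha,y')=3$ and $(\beta,y')=-1$. Let $u$ be determined by $y+\epsilon y'$ for small $\epsilon>0$. Then $\Inv(u)\cap\Psi=\{\beta\}$, while $\Inv(u)\setminus\Psi$ is stable under $r_\alpha$. Take $v=r_\alpha$ and $w=ur_\alpha$. Chevalley's formula gives $c_{u,v}^w=1$. Since $\Inv(w)=\{\alpha\}\sqcup r_\alpha\Inv(u)$, the defect is $[\beta+\alpha]-[\beta]$.

Otherwise $\alpha$ is short and $\beta$ is long, and we exhibit $u,v,w$ as in Claim~\ref{claim:shift}. Inversion sets do not change on passing to a standard parabolic subsystem, so we may assume that every simple root occurs in $\beta+\alpha$. Five cases remain. In each, we give vectors determining $u,v,w$, together with the inversions of $u$ and $v$.

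\smallskip\noindent
\emph{Type $B_m$, $\alpha=e_m$, $\beta=e_1-e_m$.} Take $w$ from $(-1,m-1,\dots,2,m)$, and
\begin{align*}
u&:\ (1,m,\dots,2), &&e_1-e_j\ \ (j>1);\\
v&:\ (m-1,\dots,1,m), &&e_i-e_m\ \ (i<m).
\end{align*}
\emph{Type $C_m$, $\alpha=e_1-e_2$, $\beta=2e_2$.} Take $w$ from $(m-1,-m,-1,\dots,2-m)$, and
\begin{align*}
u&:\ (m,-1,\dots,1-m), &&e_i+e_j\ \ (2\leq i\leq j);\\
v&:\ (m,-1,m-1,\dots,2), &&2e_2,\ \ e_2-e_j\ \ (j>2).
\end{align*}
\emph{Type $F_4$, $\alpha=\delta$, $\beta=e_2+e_3$.} Take $w$ from $(5,-3,-2,1)$, and
\begin{align*}
u&:\ (9,-3,2,1), &&e_2,\ \ e_2\pm e_3,\ \ e_2\pm e_4;\\
v&:\ (9,2,-3,1), &&e_3,\ \ e_2+e_3,\ \ e_3\pm e_4.
\end{align*}
\emph{Type $F_4$, $\alpha=\delta$, $\beta=e_2+e_4$.} Take $w$ from $(5,-3,1,-2)$, and
\begin{align*}
u&:\ (9,-3,2,1), &&e_2,\ \ e_2\pm e_3,\ \ e_2\pm e_4;\\
v&:\ (9,2,1,-3), &&e_4,\ \ e_2+e_4,\ \ e_3+e_4.
\end{align*}
\emph{Type $F_4$, $\alpha=e_4$, $\beta=e_1-e_4$.} Take $w$ from $(-1,3,4,5)$, and
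\begin{align*}
u&:\ (3,5,1,4), &&e_1-e_2,\ \ e_1-e_4,\ \ e_3-e_4,\ \ \delta,\ \ ({-}{+}{-});\\
v&:\ (3,1,5,4), &&e_1-e_3,\ \ e_1-e_4,\ \ e_2-e_3,\ \ e_2-e_4,\ \ \delta,\ \ ({+}{-}{-}).
\end{align*}
The hypothesis of Claim~\ref{claim:shift} holds with $R=\{\beta\}$ in the first four cases, and with $R=\{\beta,\delta\}$ in the last.
\end{proof}

Assume (c), and in type $F_4$ assume (a). By Claim~\ref{claim:order}, to obtain (b) we need only show that $n(\beta)\leq n(\gamma)$ for each step $(\beta,\gamma)$ with $\beta\in\Phi^P$.

The real cohomology rings of the full flag varieties for $\Phi$ and $\Phi^\vee$ are both the coinvariant algebra of $W$. Their divided difference operators, and hence their Schubert classes, agree up to positive scalars \cite{BGG}. So the same structure constants vanish for both. Passing to $\Phi^\vee$ if necessary, we may therefore assume that $\gamma=\beta+\alpha$ with $\alpha$ simple and $(\alpha,\beta)<0$. Claims~\ref{claim:project} and~\ref{claim:realize} now give $n(\beta)\leq n(\gamma)$, except when $\Phi=F_4$, $\beta=e_1-e_4$ and $\gamma=e_1$.

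In that case, note that $e_1$ is the only dominant short root. Every short root of $\Phi^P$ is joined to $e_1$ by steps through short roots, and so has weight at most $n(e_1)$. If $\delta\notin\Phi^P$, then $r_\delta\in W_P$, and since $r_\delta\beta=e_2+e_3$ we get
\[
n(\beta)=n(e_2+e_3)\leq n(e_2+e_3+\delta)\leq n(e_1).
\]
If $\delta\in\Phi^P$, then Claim~\ref{claim:project} applies to \eqref{eq:F4defect}, and gives
\[
n(\beta)^s\leq n(e_1)^s+n(\delta+e_4)^s\leq2\,n(e_1)^s
\]
for every $s>0$. Letting $s\to\infty$, we get $n(\beta)\leq n(e_1)$. This proves (b). Since (a) trivially implies (c), Theorem~\ref{thm:main} follows. \qed

\section{Exceptions and examples}\label{sec:exceptions}
In type $G_2$, list the positive roots $\beta_1,\dots,\beta_6$ in angular order, so that $\beta_1$ and $\beta_6$ are simple. Write $n_i=n(\beta_i)$.

\begin{proposition}\label{prop:G2}
Let $G$ be of type $G_2$. If $P$ is maximal, then $\star_{t,s}$ is well-defined for every $s>0$ if and only if $n$ attains its minimum at the simple root in $\Phi^P$. If $P=B$, it is well-defined for every $s>0$ if and only if
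\begin{gather*}
\max(n_1,n_6)\leq\min(n_2,n_3,n_4,n_5),\\
n_2\leq\max\bigl(n_4,\min(n_3,n_5)\bigr),\qquad n_5\leq\max\bigl(n_3,\min(n_2,n_4)\bigr).
\end{gather*}
\end{proposition}
\begin{proof}
Let $u_i$ and $v_i$ be the elements inverting the first $i$ and the last $i$ roots, respectively, and let $1\leq i,j\leq5$. By Chevalley's formula, $\sigma_{u_i}$ is a positive multiple of $\sigma_{u_1}^i$, and $\sigma_{u_1}^6=0$; the same holds for the $v_i$. The formula also shows that $\sigma_{u_i}\sigma_{v_j}$ involves both $\sigma_{u_{i+j}}$ and $\sigma_{v_{i+j}}$ when $i+j\leq5$. When $i+j=6$, its defect is zero.

Put $x_i=n_i^s$. For $P=B$, it follows that $\star_{t,s}$ is well-defined exactly when every sum of $j$ consecutive terms of $x_2,\dots,x_5$ is at least $x_1+\dots+x_j$ and at least $x_{7-j}+\dots+x_6$. The conditions of the first kind reduce to
\begin{equation}\label{eq:G2}
x_1\leq\min(x_2,\dots,x_5)\quad\text{and}\quad x_1+x_2\leq x_4+\min(x_3,x_5),
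\end{equation}
and those of the second kind to the mirror image of \eqref{eq:G2}. Given the first inequality in \eqref{eq:G2}, the second holds for all $s$ if and only if $n_2\leq\max(n_4,\min(n_3,n_5))$; for necessity, let $s\to\infty$.

For maximal $P$, number the roots so that $\Phi^P=\{\beta_1,\dots,\beta_5\}$. Only the $u_i$ occur, and the conditions are \eqref{eq:G2}. Invariance gives $x_1=x_5$ and $x_2=x_4$, so the second inequality follows from the first.
\end{proof}

The order $\preceq$ in type $G_2$ is $\{\beta_1,\beta_6\}\prec\{\beta_2,\beta_5\}\prec\{\beta_3,\beta_4\}$. Hence (b) still implies (a). The converse fails already for the simple root coefficients $(1,3,2,3,1,0)$ used in \cite{PS}.

\begin{proposition}\label{prop:F4}
Let $G$ be of type $F_4$ and $P=B$. There is a weighting with $n(e_1-e_4)>n(e_1)$ for which $\star_{t,1}$ is well-defined.
\end{proposition}
\begin{proof}
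We first show that $[e_1]-[e_1-e_4]$ is not a defect. If it were, there would be regular vectors $y,y',y''$, determining $u,v,w_0w$ in some order, with the following properties. The root $e_1$ is positive on all three, the root $e_1-e_4$ is negative on $y$ and $y'$, and every other positive root is negative on exactly one of the three. In particular:
\begin{itemize}
\item[($*$)] if $e_1-e_4$ is a sum of two positive roots, then one of them is negative only on $y$, and the other only on $y'$.
\end{itemize}
Let $\{i,j\}=\{2,3\}$, in either order. Since $y_4>y_1>0$ and $y'_4>y'_1>0$, we have $y''_1+y''_4<0$. By ($*$), $y''_1>y''_i$. Hence $y''_i+y''_4<0$, and so $e_i+e_4$ is positive on $y$ and $y'$. Apply ($*$) to $({-}{-}{-})$ and $({+}{+}{-})$. After exchanging $y$ and $y'$ if necessary, we get $y'_2+y'_3<0$. Then $y'_i<-y'_j<y'_4$, so $y_i>y_4>0$. The root $e_1+e_i=(e_1-e_j)+(e_2+e_3)$ is now positive on $y$ and $y''$, hence negative on $y'$. Therefore $\frac12(e_1+e_i-e_j-e_4)$ is negative on $y'$ for both choices of $i$. This contradicts ($*$).

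Since $e_1$ covers $e_1-e_4$ in $\preceq$, they are adjacent in some linear extension. So there is a weighting that is equal on these two roots and strictly increasing on every other comparable pair. Let $c_{u,v}^w\neq0$, and take $\iota$ as in Corollary~\ref{cor:matching}. At $s=1$, the exponent of $t$ in $F_w/F_uF_v$ is positive unless $\iota$ fixes every root, apart from possibly sending one copy of $e_1-e_4$ to $e_1$. We have just excluded the latter possibility. Thus every nonzero defect has a positive exponent, and we may increase $n(e_1-e_4)$ slightly.
\end{proof}

\begin{remark}
We have not determined all the inequalities that characterize well-definedness at a single value of $s$ in type $F_4$. Section~\ref{sec:nec} shows that $n(\beta)\leq n(\gamma)$ is then still necessary for every step other than $(e_1-e_4,e_1)$ and its dual.
\end{remark}

\begin{remark}
Section~\ref{sec:suff} does not use the $W_P$-invariance of $n$, but the converse requires it. On $\mathbb P^3$, the set $\Phi^P$ is a chain of three roots, and the values $0,1,0$ give a product that is well-defined for every $s$.
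\end{remark}

\begin{example}\label{ex:B9}
In type $B_9$, let
\[
\J=\{e_i+e_j: i\leq3,\ i<j\leq5\}\cup\{e_1,e_2\}.
\]
By Claim~\ref{claim:order}, this is a filter for $\preceq$, and it has $11$ elements. Let $u$ be determined by the vector $(7,-1,6,9,-8,5,4,3,2)$. Its $21$ inversions form the first column below, where $6\leq j\leq9$. Since $|u|_\J=4$ and $3\cdot4>11$, Corollary~\ref{cor:matching} gives $\sigma_u^3=0$.
\[
\begin{array}{c|c|c}
\text{inversion}&\text{larger as roots}&\text{larger as coroots}\\ \hline
e_5\pm e_j& e_4\pm e_j,\ e_3\pm e_j&\text{the same}\\
e_2-e_j& e_1-e_j,\ e_2+e_j&\text{the same}\\
e_1-e_4& e_1-e_5,\ e_1+e_6&\text{the same}\\
e_2-e_4& e_2-e_5,\ e_1+e_7&\text{the same}\\
e_2-e_3& e_1-e_3,\ e_1+e_8&\text{the same}\\
e_5& e_4,\ e_4+e_5&\text{the same}\\
e_3-e_4& e_3-e_5,\ e_3& e_3-e_5,\ e_1+e_9\\
e_3+e_5& e_3+e_4,\ e_2+e_3& e_3+e_4,\ e_3\\
e_2+e_5& e_2+e_4,\ e_1+e_3& e_2+e_4,\ e_2+e_3\\
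e_1+e_5& e_1+e_4,\ e_1+e_2& e_1+e_4,\ e_1+e_3\\
e_2& e_1,\ e_1+e_9& e_1,\ e_1+e_2
\end{array}
\]
The first column together with either of the others consists of $63$ distinct roots. Hence $3|u|_{\J'}\leq|\J'|$ for every filter $\J'$ of the root poset or of the coroot poset. So Purbhoo's criterion does not detect this vanishing in type $B_9$ or in type $C_9$. For the same reason, the indicator function of $\J$ is not a sum of two weightings that are increasing for the root and coroot orders, respectively. \qed
\end{example}

\begin{thebibliography}{9999999999}
\bibitem[BeKu06]{BK} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. {\bf 166} (2006), 185--228.
\bibitem[BeKa10]{BeKa} A.~Berenstein and M.~Kapovich, \emph{Stability inequalities and universal Schubert calculus of rank $2$}, arXiv:1008.1773.
\bibitem[BeGeGe73]{BGG} I.~Bernstein, I.~Gelfand and S.~Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys {\bf 28.3} (1973), 1--26.
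\bibitem[BiGr84]{BG} R.~Bieri and J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. {\bf 347} (1984), 168--195.
\bibitem[Bo68]{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.
\bibitem[De74]{Demazure} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 53--88.
\bibitem[EvGr13]{EG} S.~Evens and W.~Graham, \emph{The Belkale-Kumar cup product and relative Lie algebra cohomology}, Int. Math. Res. Not. (2013), 1901--1933.
\bibitem[FoGo06]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 103} (2006), 1--211.
\bibitem[GoKi21]{GK} A.~Goncharov and O.~Kislinskyi, \emph{Cluster construction of the second motivic Chern class}, arXiv:2105.06426.
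\bibitem[Kl74]{Kleiman} S.~Kleiman, \emph{The transversality of a general translate}, Compos. Math. {\bf 28} (1974), 287--297.
\bibitem[Lam26]{Lam} T.~Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.
\bibitem[Lau88]{Laumon} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. {\bf 57} (1988), 647--671.
\bibitem[Ma69]{Matsumoto} H.~Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 2} (1969), 1--62.
\bibitem[PeSe14]{PS} O.~Pechenik and D.~Searles, \emph{Deformed cohomology of flag varieties}, arXiv:1410.8070.
\bibitem[Pu06]{Purbhoo} K.~Purbhoo, \emph{Vanishing and non-vanishing criteria in Schubert calculus}, Int. Math. Res. Not. (2006), Art. ID 24590; arXiv:math/0304070.
\bibitem[Re17]{Ressayre} N.~Ressayre, \emph{Distributions on homogeneous spaces and applications}, arXiv:1709.09406.
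\bibitem[St68]{Steinberg} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\end{thebibliography}
\end{document}
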